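\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\newcommand{\F}{\mathcal{F}}

\title{Shortest Superstring in Two Dimensions Has No\\
Constant-Factor Approximation, Even for Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional shortest superstring problem (2D-SCS) asks for an array of
minimum area in which each of the given rectangular arrays, called tiles,
occurs as a contiguous subarray. For strings, constant-factor approximations
have been known for 35 years. For tiles of arbitrary connected shapes, the
problem is as hard to approximate as graph coloring. It is natural to ask
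whether a constant factor is achievable for rectangles, or at least for squares
of the same size.

We show that it is not, unless $\PP=\NP$, even over the binary alphabet. For
$k\times k$ tiles with fixed $k$ and unrestricted alphabet, we determine the
best polynomial-time ratio up to a constant factor: it is $\Theta(\log k)$.
When $k$ is part of an input of size $n$, the best ratio achievable in
quasi-polynomial time lies between $\log^{1-\varepsilon}n$ and $O(\log^2 n)$,
and for tiles without short periods we achieve $O(\log n)$ in polynomial time.
Rectangles of different sizes are much harder: they cannot be approximated
within $2^{\log^{1-\varepsilon}n}$. The two lower bounds in terms of $n$ assume
that $\NP$ has no quasi-polynomial-time algorithms.
\end{abstract}

\section{Superstrings in Two Dimensions}

The Shortest Common Superstring problem (SCS) asks how to store a set of
strings in one string of minimum length, letting them overlap wherever they
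agree. It is $\NP$-hard~\cite{GMS80}, but it can be approximated well. Blum,
Jiang, Li, Tromp, and Yannakakis~\cite{BJLTY94} gave a $3$-approximation and
proved APX-hardness. After a long series of improvements, the ratio reached
$2.466$~\cite{EMV23} and then $7/3$~\cite{CKMS26b}, and a $2$-approximation was
recently announced~\cite{Ope26}.

The same question arises when the objects to be stored are blocks of an image
or of a table. In the two-dimensional problem, 2D-SCS, the input is a set of
rectangular arrays, called \emph{tiles}, and the goal is an array of minimum
area in which every tile occurs. Tiles may be translated but not rotated. We
write $k$-2D-SCS for the case in which all tiles are $k\times k$ squares.

The closest earlier work is by Winslow~\cite{Win12}, who considered tiles that
are arbitrary colored polyominoes. Motivated by grammar compression in two
dimensions, he proved that a smallest polyomino containing all of them is
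$\NP$-hard to approximate within $O(n^{1/3-\varepsilon})$. Polynomial hardness
is also known for strings with wildcards~\cite{Ma09}. In these two settings a
tile can leave gaps, so two tiles can conflict at a position that a third one
avoids. Solid rectangles leave much less freedom, and translates of one square
leave less still.

For rectangles, the only lower bound we know of is the APX-hardness inherited
from strings. For $k\times k$ squares, treating columns as letters and running
an SCS algorithm gives ratio $O(k)$. Indeed, the strips of height $k$ of an
optimal array can be concatenated into a superstring whose length is at most
the optimal area. These bounds leave open whether the constant-factor
approximability of SCS survives in two dimensions.

\paragraph{Our Contribution.}
We prove that it does not, already for squares of the same size, and we show
that for squares the loss is only polylogarithmic. In the table below, $n$ is
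the total number of cells in the input, $\varepsilon>0$ is any constant, and
$\QP$ is deterministic quasi-polynomial time. A $k\times k$ tile is
\emph{aperiodic} if it has no period of norm at most $k/8$.

\begin{center}
\begin{tabular}{lll}
\hline
Tiles & Hard to approximate within & Algorithm\\
\hline
$k\times k$, fixed $k$ & $\Omega(\log k)$, if $\PP\ne\NP$
  & $O(\log k)$, polynomial time\\
$k\times k$, aperiodic & $\log^{1-\varepsilon}n$, if $\NP\not\subseteq\QP$
  & $O(\log k)$, polynomial time\\
$k\times k$, arbitrary & $\log^{1-\varepsilon}n$, if $\NP\not\subseteq\QP$
  & $O(\log^2k)$, time $n^{O(\log k)}$\\
rectangles & $2^{\log^{1-\varepsilon}n}$, if $\NP\not\subseteq\QP$ & \\
\hline
\end{tabular}
\end{center}

The lower bounds in the last three rows hold over the binary alphabet. In those
rows, $\PP\ne\NP$ suffices to exclude every constant ratio. All results also
hold for Winslow's objective, the area of a smallest containing polyomino.

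The first row is tight and the second is tight up to $\varepsilon$. We do not
close the gap in the third row: for periodic tiles of unbounded size, our
algorithm loses a second logarithm and is not polynomial.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $[r]=\{1,\dots,r\}$. Points of $\mathbb Z^2$ are
called \emph{cells} and are compared coordinatewise. A \emph{placement} is a
map from an axis-parallel rectangle of cells, its \emph{domain}, to an alphabet
$\Sigma$. A tile is a placement considered up to translation. The
\emph{offset} of a placement is the lower left cell of its domain.

Two placements are \emph{compatible} if they agree on the intersection of their
domains. A \emph{layout} is a set of pairwise compatible placements. A nonzero
vector $v$ is a \emph{period} of a tile if a placement of the tile is
compatible with its translate by $v$. The norm of $v$ is $\|v\|_\infty$.

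For a set $S$ of tiles, $\OPT(S)$ is the minimum area of an array containing
all of them. For a family $\F$ of placements, $\OPT(\F)$ is the optimum for the
underlying tiles, and $\chi(\F)$ is the minimum number of layouts that
partition $\F$. Our lower bounds on $\OPT$ count only cells occupied by tiles,
and our upper bounds construct rectangles. This is why the results apply to the
polyomino objective as well.

We call $\F$ \emph{$h$-centered}, for an integer $h\ge1$, if
\begin{itemize}
\item all domains lie in a common square of side $8h$, and
\item all domains contain a common square of side $2h+1$, on which every
placement has the letter $1$ at the center and $0$ elsewhere.
\end{itemize}
The tiles of such a family have no period of norm at most $h$, since a
translation of this size moves the central $1$ onto a $0$.

\begin{lemma}\label{lem:centered}
If $\F$ is $h$-centered, then $h^2\chi(\F)\le\OPT(\F)\le64h^2\chi(\F)$.
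\end{lemma}
\begin{proof}
Every layout in $\F$ extends to an $8h\times8h$ array. Putting these arrays
side by side gives the upper bound.

For the lower bound, fix an occurrence of each member of $\F$ in an optimal
array. Call the image of the center the \emph{anchor} of this member. Members
with the same anchor are moved by the same translation, so they form a layout.
Hence there are at least $\chi(\F)$ anchors. An anchor holds $1$, and all other
cells within distance $h$ of it hold $0$. So distinct anchors are at distance
more than $h$, and the squares $a+[0,h]^2$, over all anchors $a$, are disjoint.
All their cells are occupied by tiles.
\end{proof}

\begin{lemma}\label{lem:binary}
Let $\F$ be an $h$-centered family over $\Sigma$, and let
$b=\lceil\sqrt{\log|\Sigma|}\rceil$. One can construct in polynomial time an
$hb$-centered binary family with the same value of $\chi$, in which all side
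lengths are multiplied by $b$.
\end{lemma}
\begin{proof}
Replace the letters by distinct binary $b\times b$ arrays. Use the all-zero
array for $0$, and the array with a single $1$ in its lower left cell for $1$.
Both compatibility and incompatibility are preserved. The image of the central
square has a single $1$ and contains all cells within distance $hb$ of it.
\end{proof}

Both reductions start from Label Cover. An instance consists of a bipartite
graph $H=(V,E)$, finite sets $\Lambda$ and $\Omega$, and a map
$\pi_{e,v}\colon\Lambda\to\Omega$ for each edge $e$ and each endpoint $v$ of
$e$. A labeling $f\colon V\to\Lambda$ \emph{satisfies} $e=uv$ if
$\pi_{e,u}(f(u))=\pi_{e,v}(f(v))$. The \emph{value} of the instance is the
largest fraction of edges satisfied by a labeling. We use two known results.

\begin{theorem}[{\cite[Proposition~15]{FHKS02}}]\label{thm:col}
For some $\gamma>0$, it is $\NP$-hard to distinguish $3$-colorable $5$-regular
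graphs \emph{(yes-instances)} from $5$-regular graphs in which every
$3$-coloring leaves at least a $\gamma$ fraction of the edges monochromatic
\emph{(no-instances)}.
\end{theorem}

\begin{theorem}[\cite{Raz98}]\label{thm:raz}
If a Label Cover instance has value at most $1-\delta$, then its $t$-fold
product has value at most $2^{-ct}$, where $c>0$ depends only on $\delta$ and
$|\Lambda|$.
\end{theorem}

In the product, vertices on each side, edges, and labels are $t$-tuples, and
the maps act coordinatewise. We need a version in which many satisfying
labelings together use each label exactly once. This property of the coloring
game is known~\cite{FHKS02,CKN18}; we include the short derivation.

\begin{lemma}\label{lem:lc}
There is a constant $c>0$ such that, given a $5$-regular graph $G$ on $m$
vertices and $t\ge1$, one can construct in time $m^{O(t)}$ a Label Cover
instance with the following properties. The graph $H$ is regular of degree
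$D=10^t$ and has $\nu=2(5m)^t$ vertices. There are $R=6^t$ labels, and
$|\Omega|=3^t$. All maps at right vertices equal one surjection $\pi$.
Moreover:
\begin{enumerate}
\item if $G$ is a yes-instance, there are labelings $f_0,\dots,f_{R-1}$, each
satisfying all edges, such that $a\mapsto f_a(v)$ is a bijection onto $\Lambda$
for every $v\in V$;
\item if $G$ is a no-instance, the value is at most $2^{-ct}$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $t=1$. Put two copies of each edge of $G$ on the left and five copies
of each vertex on the right. Join every copy of an edge to every copy of its
endpoints. Each side has $5m$ vertices, all of degree $10$. A label is an
ordered pair of distinct colors, and $\Omega$ is the set of three colors. On
the left, a label colors the two endpoints of the edge, taken in a fixed order,
and the map returns the color of the relevant endpoint. On the right, $\pi$
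returns the first color. For general $t$, take the product.

A proper coloring of $G$ gives a satisfying labeling for $t=1$, and hence for
the product. Permuting the three colors independently in each coordinate gives
$6^t$ satisfying labelings. Exactly one permutation takes a given ordered pair
of distinct colors to another given pair. This proves the first claim.

Now let $G$ be a no-instance, let $t=1$, and fix a labeling. Keep one random
copy of each vertex and each edge of $G$. The kept vertices define a coloring
of $G$, and each monochromatic edge violates at least one of its two kept
constraints. All constraints are equally likely to be kept, so the value is at
most $1-\gamma/2$. Theorem~\ref{thm:raz} gives the second claim.
\end{proof}

\section{Lower bound for rectangles}\label{sec:rect}

\begin{theorem}\label{thm:rect}
Consider 2D-SCS over the binary alphabet, with all side lengths of all tiles
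within a factor of $2$ of each other. This problem has no polynomial-time
constant-factor approximation unless $\PP=\NP$. For every $\varepsilon>0$, it
has no $2^{\log^{1-\varepsilon}n}$-approximation in quasi-polynomial time
unless $\NP\subseteq\QP$.
\end{theorem}
\begin{proof}
The two opposite corners of a rectangle can move independently, and we use them
as the two endpoints of an edge. Take the instance from Lemma~\ref{lem:lc},
with left vertices $u_1,\dots,u_\mu$ and right vertices $v_1,\dots,v_\mu$.
Define the cells
\[
  a_i=(3\mu+i,\;3\mu-i),\qquad b_j=(-3\mu+j,\;-3\mu-j)
  \qquad(i,j\in[\mu]).
\]
For each edge $e=u_iv_j$ and each label $\lambda$, let $T(e,\lambda)$ be the
placement with lower left cell $b_j$ and upper right cell $a_i$ that holds
\[
  1\text{ at the origin},\qquad \lambda\text{ at }a_i,\qquad
  \pi_{e,u_i}(\lambda)\text{ at }b_j,
\]
and $0$ elsewhere. All side lengths lie between $5\mu$ and $7\mu$, and the
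family $\F$ of these placements is $2\mu$-centered.

The cells $a_1,\dots,a_\mu$ are pairwise incomparable, and so are
$b_1,\dots,b_\mu$. Thus the domain of $T(e,\lambda)$ contains none of these
cells except $a_i$ and $b_j$. Two placements can therefore conflict only at a
corner that corresponds to a common endpoint of their edges.

If $G$ is a yes-instance, then for each $a$ the placements $T(uv,f_a(u))$, over
all edges $uv$ with left endpoint $u$, form a layout. These $R$ layouts
partition $\F$, so $\chi(\F)\le R$.

Let $G$ be a no-instance. A layout gives each left vertex at most one label and
each right vertex at most one element of $\Omega$. Since $\pi$ is onto, some
labeling satisfies every edge that occurs in the layout. The layout has at most
one placement per edge, so its size is at most $2^{-ct}|E|$. As $|\F|=R|E|$, we
get $\chi(\F)\ge2^{ct}R$.

By Lemmas~\ref{lem:centered} and~\ref{lem:binary}, we obtain a binary instance
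of size $n=m^{O(t)}$ with gap $2^{ct}/64$. Constant $t$ gives the first claim.
For the second, take $t=\lceil\log^Cm\rceil$ with $(C+1)(1-\varepsilon)<C$.
Then $\log n=O(\log^{C+1}m)$, and the gap exceeds $2^{\log^{1-\varepsilon}n}$
for large $m$.
\end{proof}

\section{Lower bound for squares}\label{sec:squares}

\begin{theorem}\label{thm:lower}
The following statements hold even for aperiodic tiles.
\begin{enumerate}
\item There is $c_0>0$ such that, for every sufficiently large fixed $k$,
$k$-2D-SCS is $\NP$-hard to approximate within $c_0\log k$.
\item Over the binary alphabet, with $k$ part of the input, $k$-2D-SCS has no
polynomial-time constant-factor approximation unless $\PP=\NP$. For every
$\varepsilon>0$, it has no $\log^{1-\varepsilon}n$-approximation in
quasi-polynomial time unless $\NP\subseteq\QP$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview}

One corner of a square determines the other, so the previous construction is
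not available. We encode Set Cover instead. An array will represent a set, and
its windows will represent the elements of that set. The difficulty is that a
tile must not reveal which set it came from, since it has to fit every set
containing its element. But then nothing seems to prevent arbitrary elements
from sharing an array.

We resolve this by letting tiles check each other. An array stores a word
$w=w_1\cdots w_r$ whose letters are sets. Its windows are grouped into $r$
\emph{phases}. A window of phase $i$ sees one element of $w_i$ and the
\emph{context}
\[
  w_{-i}=w_{i+1}\cdots w_r\,w_1\cdots w_{i-1}.
\]
For $r=3$, the windows see the following.
\begin{center}
\begin{tabular}{c|ccc}
phase 1 & one element of $w_1$ & name of $w_2$ & name of $w_3$\\
phase 2 & all of $w_1$ & one element of $w_2$ & name of $w_3$\\
phase 3 & all of $w_1$ & all of $w_2$ & one element of $w_3$
\end{tabular}
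\end{center}
The contexts of $w$ form its cyclic $(r-1)$-spectrum, that is, the set of its
cyclic substrings of length $r-1$. Unions of cyclic spectra are the building
block of the hard instances for the greedy superstring algorithm
in~\cite{CKMS26a}. Here we attach a copy of the Set Cover instance to each
phase and context, so that one array serves $r$ copies at once.

In any layout, a tile of the last phase present forces all earlier phases to
use genuine sets. Only the last phase can cheat, and it makes up only a $1/r$
share of what a layout can do. This yields a gap of order $r$.

\subsection{The set system}

Fix $r\ge2$ and apply Lemma~\ref{lem:lc} with $t=\lceil2(\log r)/c\rceil$.
No-instances then have value at most $1/r^2$, and $D$, $R$, and $|\Omega|$ are
$r^{O(1)}$. We use the set system of Lund and Yannakakis~\cite{LY94}, built
from a universal family as in~\cite{NSS95}.

Choose vectors $z_1,\dots,z_M\in\{0,1\}^\Omega$ such that, for all disjoint
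$A,B\subseteq\Omega$ with $|A|+|B|\le r$, some $z_j$ is $1$ on $A$ and $0$ on
$B$. There are at most $(2|\Omega|+1)^r$ such pairs, and a random vector serves
each with probability at least $2^{-r}$. By the method of conditional
expectations, we can repeatedly find a vector that serves a $2^{-r}$ fraction
of the remaining pairs. This gives $2\le M\le2^{O(r)}$ in time
$2^{O(r\log r)}$.

Let $U=E\times[M]$ be the set of \emph{elements}, and let
$\Gamma=V\times\Lambda$ be the set of \emph{letters}. Put $K=|\Gamma|=\nu R$. A
letter $(v,\lambda)$ \emph{covers} $(e,j)$ if $v$ is an endpoint of $e$ and
\[
  z_j(\pi_{e,v}(\lambda))=
  \begin{cases}0,&v\text{ is a left vertex},\\
               1,&v\text{ is a right vertex}.\end{cases}
\]
Every element is covered by some letter. If $z_j$ is identically zero, any
label of the left endpoint works. Otherwise some label of the right endpoint
works, since $\pi$ is onto. A set of letters \emph{completes} an edge $e$ if it
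covers all $M$ elements $(e,j)$.

\begin{lemma}\label{lem:sets}
If $G$ is a yes-instance, then $\Gamma$ splits into classes
$\Gamma_0,\dots,\Gamma_{R-1}$ of size $\nu$, each of which covers $U$. If $G$
is a no-instance, then any set of at most $r\nu/16$ letters completes at most
half of the edges.
\end{lemma}
\begin{proof}
In the first case, take $\Gamma_a=\{(v,f_a(v)):v\in V\}$. The labels given by
$f_a$ to the endpoints of an edge $e$ have the same image in $\Omega$. Hence
one of the two letters covers $(e,j)$, whatever the value of $z_j$ at this
image.

In the second case, view the set of letters as a list of labels for each
vertex. At most $\nu/8$ vertices have lists longer than $r/2$. They touch at
most $D\nu/8=|E|/4$ edges.

Consider a completed edge $e$ whose two lists have length at most $r/2$. Let
$A$ and $B$ be the images in $\Omega$ of its left and right lists. If $A$ and
$B$ were disjoint, a vector $z_j$ equal to $1$ on $A$ and $0$ on $B$ would
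leave $(e,j)$ uncovered. So they intersect, and choosing a random label from
each nonempty list satisfies $e$ with probability at least $4/r^2$. Since the
value is at most $1/r^2$, there are at most $|E|/4$ such edges.
\end{proof}

\subsection{The tiles}

Since $H$ is bipartite and $D$-regular, we can compute a proper edge coloring
$\col\colon E\to[D]$. Every vertex has exactly one edge of each color. Let
$q=DM+1$, and let $k$ be any integer with
\[
  k\ge k_0(r):=8(r+1)q.
\]
Note that $k_0(r)=2^{O(r)}$, independently of $G$.

For a point $p$, let $W(p)=p+[0,k-1]^2$ and $p^\uparrow=p+(k-1,k-1)$. For all
$p,s\in[0,k/8]^2$,
\begin{equation}\label{eq:see}
  s^\uparrow\in W(p)\iff s\le p,\qquad\qquad s\in W(p)\iff s\ge p.
\end{equation}
We use three kinds of points in $[0,k/8]^2$:
\begin{align*}
  o_i&=(iq,\;iq) && (i\in[r+1]),\\
  p_{i,\ell}&=(iq+\ell,\;iq+q-\ell) && (i\in[r],\ \ell\in[DM]),\\
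  g_{i,d}&=(iq+(d-1)M+1,\;iq+q-dM) && (i\in[r],\ d\in[D]).
\end{align*}
They are all distinct, because $M\ge2$. The points $p_{i,\ell}$ and $g_{i,d}$
lie strictly between $o_i$ and $o_{i+1}$ in both coordinates. For fixed $i$,
the points $p_{i,\ell}$ are pairwise incomparable, and
\begin{equation}\label{eq:group}
  g_{i,d}\le p_{i,\ell}\iff(d-1)M<\ell\le dM.
\end{equation}
For an element $x=(e,j)$, put $\ell(x)=(\col(e)-1)M+j$.

Let $h=\lfloor k/4\rfloor$. For $w\in\Gamma^r$, define an array $B_w$ on
$[0,8h-1]^2$ over the alphabet $\{0,1\}\cup\Gamma\cup E$. The cell
$(\lfloor k/2\rfloor,\lfloor k/2\rfloor)$ holds $1$. For each $i\in[r]$, with
$w_i=(v,\lambda)$, we fill in the following cells of phase $i$.
\begin{itemize}
\item The two \emph{name cells} $o_i$ and $o_{i+1}^\uparrow$ hold $w_i$.
\item For each edge $e$ at $v$, the \emph{edge cell} $g_{i,\col(e)}^\uparrow$
holds $e$.
\item For each edge $e$ at $v$ and each $x=(e,j)$, the \emph{bit cell}
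$p_{i,\ell(x)}^\uparrow$ holds $1$ if $w_i$ covers $x$, and $0$ otherwise.
\end{itemize}
All other cells hold $0$.

Suppose that $w_i$ covers $x=(e,j)$, and restrict $B_w$ to the window
$W(p_{i,\ell(x)})$. By~\eqref{eq:see} and~\eqref{eq:group}, this window
contains exactly the following name, edge, and bit cells:
\begin{enumerate}
\item[(a)] for every $i'<i$, the name cell $o_{i'+1}^\uparrow$ and all edge and
bit cells of phase $i'$;
\item[(b)] for every $i'>i$, the name cell $o_{i'}$;
\item[(c)] the edge cell $g_{i,\col(e)}^\uparrow$, which holds $e$, and the bit
cell $p_{i,\ell(x)}^\uparrow$, which holds $1$.
\end{enumerate}
The restriction therefore depends only on $i$, on the context $y=w_{-i}$, and
on $x$. Denote it by $T(i,y,x)$, and let
\[
  \F=\{T(i,y,x):i\in[r],\ y\in\Gamma^{r-1},\ x\in U\}.
\]

This family is $h$-centered. All windows lie in $[0,8h-1]^2$, since
$9k/8\le8h$. Moreover,
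\[
  k/8<\lfloor k/2\rfloor-h\qquad\text{and}\qquad\lfloor k/2\rfloor+h<k-1.
\]
So the square of side $2h+1$ around the central $1$ lies in every window and
contains no name, edge, or bit cell. As $h\ge k/8$, all tiles are aperiodic.

\subsection{Counting layouts}

\begin{lemma}\label{lem:yes}
If $G$ is a yes-instance, then $\chi(\F)\le\nu K^{r-1}$.
\end{lemma}
\begin{proof}
Take the arrays $B_w$ for all words $w$ whose letters have class numbers
summing to $0$ modulo $R$. There are $\nu K^{r-1}$ of them. Given $i$ and $y$,
the words of this kind with $w_{-i}=y$ are exactly those in which $w_i$ belongs
to one particular class. This class contains a letter covering any given $x$.
Hence every $T(i,y,x)$ is a restriction of one of the chosen arrays.
\end{proof}

\begin{lemma}\label{lem:no}
If $G$ is a no-instance, then $\chi(\F)\ge r\nu K^{r-1}/20$.
\end{lemma}
\begin{proof}
Partition $\F$ into $\chi=\chi(\F)$ layouts, and consider one of them. By (a)
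and (b), its placements of a given phase $i$ all contain the same name cells,
so they have the same context $y$. We say that the layout \emph{serves} the
pair $(i,y)$ with the corresponding elements $x$. Let $i^*$ be the largest
phase in the layout.

Suppose that $i<i^*$. Take a placement of phase $i^*$ from the layout; it is a
restriction of some $B_w$. By (a), it contains all edge and bit cells of phase
$i$. If $T(i,y,x)$ is in the layout, then its two cells in (c) agree with
$B_w$, which means that $w_i$ covers $x$. Thus all elements with which the
layout serves $(i,y)$ are covered by a single letter.

Suppose that $i=i^*$. Placements of this phase whose edges have the same color
share an edge cell, so they have the same edge. Thus the elements with which
the layout serves $(i,y)$ belong to at most $D$ edges.

Let $\alpha(i,y)$ be the number of layouts that serve $(i,y)$ with $i<i^*$, and
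let $\beta(i,y)$ be the number that serve it with $i=i^*$. Summing over all
pairs,
\[
  \sum_{i,y}\alpha(i,y)\le r\chi,\qquad\sum_{i,y}\beta(i,y)\le\chi.
\]
Every pair must be served with every element of $U$. If
$\alpha(i,y)\le r\nu/16$, then by Lemma~\ref{lem:sets} the layouts of the first
kind miss an element on at least $|E|/2=D\nu/4$ edges. In that case
$\beta(i,y)\ge\nu/4$. So for every pair,
\[
  \frac{16\,\alpha(i,y)}{r\nu}+\frac{4\,\beta(i,y)}{\nu}\ge1.
\]
Adding these inequalities over the $rK^{r-1}$ pairs gives
$20\chi/\nu\ge rK^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:centered}, \ref{lem:yes}, and~\ref{lem:no}, the optimal
areas for yes- and no-instances are separated by a factor of $r/1280$. The
construction takes time $m^{O(r\log r)}k^{O(1)}$.

For the first claim, choose $C_0$ with $k_0(r)\le2^{C_0r}$ for all $r\ge2$, and
take $r=\lfloor(\log k)/C_0\rfloor$. For fixed $k$, the reduction is polynomial
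and the gap is $\Omega(\log k)$.

For the second claim, take $k=k_0(r)$ and apply Lemma~\ref{lem:binary}. The
tiles remain aperiodic squares of a common size, the gap is unchanged, and
$n=m^{O(r\log r)}$. Constant $r$ excludes every constant ratio. Finally, let
$r=\lceil\log^Cm\rceil$ with $(C+2)(1-\varepsilon)<C$. Then
$\log n=O(\log^{C+2}m)$, so the reduction is quasi-polynomial and
$r/1280>\log^{1-\varepsilon}n$ for large $m$.
\end{proof}

\section{Upper bounds for squares}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For $k\ge2$, $k$-2D-SCS can be approximated
\begin{enumerate}
\item within $O(\log k)$ in polynomial time, if $k$ is fixed;
\item within $O(\log k)$ in time $n^{O(1)}$, if all tiles are aperiodic;
\item within $O(\log^2k)$ in time $n^{O(\log k)}$, for arbitrary tiles.
\end{enumerate}
\end{theorem}

\subsection{Reduction to covering}

Fix a set $S$ of $k\times k$ tiles, so that $n=|S|k^2$. A layout of tiles from
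$S$ is \emph{local} if all its offsets lie in $[0,k-1]^2$. Distinct placements
with the same offset are incompatible, so a local layout has at most $k^2$
members. The same tile may occur in it several times.

We cover $S$ by local layouts using the greedy Set Cover
algorithm~\cite{Joh74}. For strings, greedily choosing groups that overlap at a
common point goes back to Li~\cite{Li90}.

\begin{lemma}\label{lem:cover}
Suppose that, for every nonempty $S'\subseteq S$, we can find a local layout
whose number of distinct tiles from $S'$ is at least $1/\eta$ of the maximum
possible. Then at most $|S|$ calls to this procedure give an array of area at
most $16\eta(1+2\ln k)\OPT(S)$ containing all tiles of $S$.
\end{lemma}
\begin{proof}
Fix an occurrence of each tile in an optimal solution. Divide the plane into
$k\times k$ boxes and group the occurrences by the box containing their offset.
Let $\tau$ be the number of nonempty groups. Each group is a translate of a
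local layout. Occurrences from different boxes whose row and column numbers
have the same parities are disjoint. Hence $\tau k^2\le4\OPT(S)$.

Apply the procedure to the uncovered tiles until none remain. When a layout
covers $s$ new tiles, charge $1/s$ to each of them. If an optimal group still
has $j$ uncovered tiles at this moment, then $s\ge j/\eta$. So the total charge
to a group is at most
\[
  \eta\left(1+\frac12+\dots+\frac1{k^2}\right)\le\eta(1+2\ln k).
\]
We thus use at most $\eta(1+2\ln k)\tau$ layouts. Each fits in a $2k\times2k$
array, and we put these arrays side by side.
\end{proof}

\subsection{Local layouts as paths}

A local layout may consist of $k^2$ placements, all overlapping one another.
Still, it is enough to check each placement against four others. Order the
placements of a layout lexicographically by offset, so that their
$x$-coordinates are nondecreasing. Also fix a linear order on all placements
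that refines the order of their $y$-coordinates. The words \emph{highest} and
\emph{lowest} refer to this second order.

\begin{lemma}\label{lem:four}
Let $P_1,\dots,P_s$ be $k\times k$ placements with lexicographically increasing
offsets in $[0,k-1]^2$. Suppose that each $P_i$ is compatible with the highest
and the lowest of $P_1,\dots,P_{i-1}$, and with the highest and the lowest of
$P_{i+1},\dots,P_s$, whenever these exist. Then $P_1,\dots,P_s$ form a layout.
\end{lemma}
\begin{proof}
A placement with offset $(x,y)$ contains the cell $(X,Y)$ if and only if
\[
  X-k+1\le x\le X\qquad\text{and}\qquad Y-k+1\le y\le Y.
\]
Since $0\le x\le k-1$, one of the two inequalities on $x$ holds for all
placements: the first if $X\le k-1$, and the second otherwise. The same is true
for $y$. So the placements containing the cell are those in a prefix or a
suffix of the sequence whose $y$-coordinate is on one side of a threshold.

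Consider the case of a prefix. If $P_i$ and some earlier placement contain the
cell, then so does the highest or the lowest of $P_1,\dots,P_{i-1}$. Hence each
placement containing the cell, except the first one, agrees on it with an
earlier one. By induction, they all agree. The case of a suffix is symmetric.
\end{proof}

\begin{lemma}\label{lem:dag}
In time $n^{O(1)}$, one can construct a directed acyclic graph with vertices
labeled by placements, and sets of initial and final vertices, such that the
label sequences of paths from an initial to a final vertex are exactly the
nonempty local layouts in lexicographic order.
\end{lemma}
\begin{proof}
There are $n$ placements of tiles with offsets in $[0,k-1]^2$. A vertex is a
tuple $(P;A^+,A^-,B^+,B^-)$ with label $P$. Here $P$ is one of these
placements, and each of the other four entries is either $\bot$ or such a
placement compatible with $P$. The vertex is initial if $A^+=A^-=\bot$ and
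final if $B^+=B^-=\bot$. There is an edge from this vertex to
$(\tilde P;\tilde A^+,\tilde A^-,\tilde B^+,\tilde B^-)$ if the offset of $P$
lexicographically precedes that of $\tilde P$ and
\[
  \tilde A^+=\max(A^+,P),\quad \tilde A^-=\min(A^-,P),\quad
  B^+=\max(\tilde P,\tilde B^+),\quad B^-=\min(\tilde P,\tilde B^-).
\]
Here $\max$ and $\min$ select the highest and the lowest placement, ignoring
$\bot$.

On a path from an initial to a final vertex, $A^\pm$ are the highest and the
lowest earlier labels, and $B^\pm$ are the highest and the lowest later ones.
By Lemma~\ref{lem:four}, the labels form a layout. Conversely, recording these
four placements at each member of a local layout gives such a path.
\end{proof}

A longest path gives a layout with the most placements, but we need many
\emph{distinct} tiles. For aperiodic tiles, the two counts differ by at most a
constant factor. In general, we use the recursive greedy algorithm of Chekuri
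and P\'al, whose analysis we recall.

\begin{lemma}[\cite{CP05}]\label{lem:rg}
Consider a directed acyclic graph on $N\ge2$ vertices, each carrying a tile.
For a path $P$ and a set $X$ of tiles, let $f_X(P)$ be the number of distinct
tiles on $P$ outside $X$. Suppose that there is a $u$--$v$ path with at most
$2^d$ edges. Given $u$, $v$, $d$, and $X$, one can find in time $N^{O(d+1)}$ a
$u$--$v$ path $P$ such that $(d+1)f_X(P)\ge f_X(P^*)$ for every $u$--$v$ path
$P^*$ with at most $2^d$ edges.
\end{lemma}
\begin{proof}
For $d=0$, return the unique path with at most one edge, or fail if there is
none. For $d>0$, try every vertex $z$. Recursively find a $u$--$z$ path $P_1$
with parameters $d-1$ and $X$. Then find a $z$--$v$ path $P_2$ with parameters
$d-1$ and $X'$, where $X'$ is $X$ together with the tiles of $P_1$. Return the
best concatenation $P_1P_2$, or fail if there is none.

Split $P^*$ at a vertex $z$ into paths $P_1^*$ and $P_2^*$ with at most
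$2^{d-1}$ edges each. For this $z$, induction gives
\[
  f_X(P^*)\le f_X(P_1^*)+f_X(P_1)+f_{X'}(P_2^*)
  \le(d+1)f_X(P_1)+d\,f_{X'}(P_2)\le(d+1)f_X(P_1P_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We implement the procedure required by Lemma~\ref{lem:cover}, using only the
tiles of $S'$.

For fixed $k$, try all $(|S'|+1)^{k^2}$ partial assignments of tiles to
offsets. This gives $\eta=1$.

For aperiodic tiles, find a longest path from an initial to a final vertex in
the graph of Lemma~\ref{lem:dag}. Two occurrences of one tile in a layout
differ by a period, so their offsets are at distance more than $k/8$. Dividing
$[0,k)^2$ into $64$ squares of side $k/8$ shows that each tile occurs at most
$64$ times. This gives $\eta=64$.

For arbitrary tiles, note that every path in the graph has fewer than $k^2$
edges. Apply Lemma~\ref{lem:rg} with $d=\lceil2\log k\rceil$ and
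$X=\varnothing$ to all pairs of an initial and a final vertex, and keep the
best path. This gives $\eta=d+1=O(\log k)$ in time $n^{O(\log k)}$.
\end{proof}

\end{document}
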